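\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[An elementary approach to the $\mu$DP equation]
{An elementary approach to the $\mu$DP equation:
the Cauchy problem and peakon solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lenells, Misio\l ek and
T\i\u{g}lay that the periodic $\mu$DP equation is locally wellposed in
$H^s$ for every real $s>3/2$ and that its solutions persist while their
$C^1$ norm is bounded. The flow of a solution obeys a polynomial ODE in
each $H^r$ with $r\geq1$, whose right side grows at most linearly in the
highest norm. Existence, uniqueness and persistence all follow from this,
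without mollifiers, commutator estimates or derivatives of conjugated
operators. As complements, we treat the remaining $\mu$-equations and
obtain the multi-peakon and shock-peakon systems from one computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonlinear transport equation which appears to lose a derivative often
ceases to do so when it is written along particle trajectories. Since the
work of Ebin and Marsden \cite{EM} this observation has been used to solve
many equations of hydrodynamical type by ODE methods. The labor usually
lies in checking that the resulting vector field is regular. In this paper
we show that very little labor is needed in the case of
\emph{the $\mu$DP equation}
\begin{equation}\tag{$\mu$DP}
\mu(u_t)-u_{txx}+3\mu(u)u_x-3u_xu_{xx}-uu_{xxx}=0,
\qquad \mu(u)=\int_0^1u\,dx,
\end{equation}
for a real function $u(t,x)$ on the circle $S^1=\R/\Z$. This integrable
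equation was introduced by Lenells, Misio\l ek and T\i\u{g}lay \cite{LMT}
as the member $\lambda=3$ of the family of $\mu$-equations
\begin{equation}\label{family}
m_t+um_x+\lambda u_xm=0,\qquad m=\mu(u)-u_{xx}.
\end{equation}
Our main concern is their theorem on local wellposedness and persistence
in $H^s$, $s>3/2$, see \cite[Theorem 5.1]{LMT}, on which their blow-up and
global existence results rest.\footnote{Theorem numbers refer to the arXiv
version of \cite{LMT}.}

The original proof follows Misio\l ek's treatment \cite{Mis} of the
Camassa-Holm equation. It conjugates a nonlocal operator by the flow,
computes the directional derivatives of the result, bounds them and shows
that they are continuous. It then quotes the continuity of composition and
inversion of Sobolev diffeomorphisms, and obtains persistence from a
separate mollified energy estimate. Subsequently Escher, Kohlmann and Kolev
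\cite{EKK} proved smoothness of the vector field in $C^n$, $n\geq3$, by the
inverse function theorem, and Fu, Liu and Qu \cite{FLQ} derived persistence
in $H^s$ from the Kato-Ponce commutator estimate. Kato's semigroup theory
offers another route to equations of this kind, see e.g. \cite{LY}.

We write the vector field as a single integral, which is visibly a
polynomial in the flow and its velocity. One elementary product inequality
shows that this polynomial acts on $H^r$ for all real $r\geq1$, and that it
grows at most linearly in the $H^r$ norm when the $H^1$ norm is bounded.
Picard's theorem in $H^s$ then gives existence, Picard's theorem in $H^1$
gives uniqueness, and Gronwall's inequality gives persistence. The one fact
about composition which is needed to return to $u$ is proved as well.

Several of the ideas are borrowed. Changing variables in an integral kernel
to obtain an explicit ODE is familiar for the Camassa-Holm equation, see
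Grunert, Holden and Raynaud \cite{GHR} and Lee and Preston \cite{LP}. The
closest work is that of Preston \cite{P}. He derives the equation for the
Jacobian of the flow of \eqref{family}, which for $\lambda=3$ amounts to
\eqref{Fx} below, notes that in this case it remains regular where the
Jacobian vanishes, and solves it by Picard iteration for $C^2$ data. What
we add is the observation that the bound \eqref{tame} lets such an ODE
carry the whole Sobolev theorem, including fractional $s$ and persistence.

In Section \ref{lwp} we prove the theorem. The rest of the paper consists
of two complements which that proof does not use. In Section \ref{anylambda}
we adapt the argument to arbitrary $\lambda$, and in Section \ref{peakons}
we give a short common proof of the multi-peakon and shock-peakon theorems
of \cite{LMT}. We do not revisit the Lax pairs or the Hamiltonian
structures.

\section{The Cauchy problem for the $\mu$DP equation}\label{cauchy}

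We first fix notation. Let $H^r=H^r(S^1)$ carry the norm
$$
\|f\|_{H^r}^2=\sum_{n\in\Z}\langle n\rangle^{2r}|\hat f(n)|^2,
\qquad \langle n\rangle=(1+4\pi^2n^2)^{1/2}.
$$
For $r>1/2$ the Cauchy-Schwarz inequality gives
$\|f\|_\infty\leq\|\hat f\|_{\ell^1}\lesssim\|f\|_{H^r}$, and for $r\geq1$
the norm of $H^r$ is equivalent to $|f(0)|+\|f_x\|_{H^{r-1}}$.

If $r\geq0$ then
$\langle n\rangle^r\lesssim\langle k\rangle^r+\langle n-k\rangle^r$, so that
$$
\langle\cdot\rangle^r|\widehat{fh}|\lesssim
|\hat f|*\big(\langle\cdot\rangle^r|\hat h|\big)
+\big(\langle\cdot\rangle^r|\hat f|\big)*|\hat h|.
$$
We apply $\|a*b\|_{\ell^2}\leq\|a\|_{\ell^1}\|b\|_{\ell^2}$ in two ways.
Placing the unweighted factors in $\ell^1$ shows that $H^r$ is a Banach
algebra for $r>1/2$. Placing the factors which contain $f$ in $\ell^1$ gives
\begin{equation}\label{product}
\|fh\|_{H^r}\lesssim\|f\|_{H^1}\|h\|_{H^r}+\|f\|_{H^{r+1}}\|h\|_{L^2},
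\qquad r\geq0.
\end{equation}

Besides Gronwall's inequality we shall use three textbook results.
\begin{itemize}
\item \emph{Picard's theorem} \cite{La}. A smooth vector field on an open
subset of a Banach space has unique maximal integral curves, and its flow
is a continuous map with open domain.
\item \emph{Interpolation} \cite[Chapter 5]{BL}. A linear operator of norm
at most $C$ on both $L^2$ and $H^a$ has norm at most $C$ on $H^r$ for
$0\leq r\leq a$.
\item \emph{Gelfand's criterion} \cite[Chapters 10, 11]{Ru}. An element of a
commutative unital complex Banach algebra is invertible if no character
vanishes on it. Inversion is smooth, by the Neumann series.
\end{itemize}

\subsection{Local wellposedness in Sobolev spaces}\label{lwp}

Let $\Lambda_\mu^2=\mu-\partial_x^2$ and $B=\partial_x\Lambda_\mu^{-2}$.
As in \cite{LMT}, the Cauchy problem for $\mu$DP is understood in the form
\begin{equation}\label{muDP}
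u_t+uu_x+3\mu(u)Bu=0,\qquad u(0)=u_0.
\end{equation}

\begin{theorem}[Local wellposedness and persistence]\label{main}
Let $s>3/2$ and $u_0\in H^s$. On some interval $I=(T_-,T_+)$ containing $0$
the problem \eqref{muDP} has a solution
$$
u\in C(I,H^s)\cap C^1(I,H^{s-1})
$$
with the following properties.
\begin{enumerate}
\item Any solution of this class on an interval containing $0$ agrees with
$u$ wherever both are defined.
\item For each compact interval $J\subset I$ containing $0$, the solutions
with data near $u_0$ in $H^s$ exist on $J$ and depend continuously on the
data in $C(J,H^s)\cap C^1(J,H^{s-1})$.
\item If $T_+$ is finite then $\|u(t)\|_{C^1}$ is unbounded as $t\to T_+$,
and likewise for $T_-$.
\end{enumerate}
\end{theorem}

The plan is to find an explicit ODE for the flow of $u$. The function $Bf$
is the periodic primitive of $\mu(f)-f$ with mean zero. Therefore
\begin{equation}\label{kernel}
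Bf(x)=\int_x^{x+1}\big(\tfrac12+x-y\big)f(y)\,dy,
\end{equation}
since the right side has the same derivative and the same mean.

Write $e(x)=x$. For $r\geq1$ consider the affine space
$E^r=(e+H^r)\times H^r$, and for $(\xi,v)\in E^r$ set
$$
N_r=1+\|\xi-e\|_{H^r}+\|v\|_{H^r},\qquad M=\mu(v\xi_x).
$$
For a periodic function $\rho\in L^2$ define
$$
G(\xi,\rho)(x)=\int_x^{x+1}\big(\tfrac12+\xi(x)-\xi(y)\big)\rho(y)\,dy.
$$
Because $\xi(x+1)=\xi(x)+1$, this function is periodic and
\begin{equation}\label{Gx}
\partial_xG(\xi,\rho)=\mu(\rho)\xi_x-\rho.
\end{equation}
The ODE we shall solve is
\begin{equation}\label{ode}
\dot\xi=v,\qquad \dot v=F(\xi,v):=-3M\,G(\xi,v\xi_x),
\qquad (\xi,v)|_{t=0}=(e,u_0).
\end{equation}

To see its relation to \eqref{muDP}, let $u(t,x)$ be any $C^1$ function,
periodic in $x$. Its flow, defined by $\dot\xi=u\circ\xi$ and
$\xi|_{t=0}=e$, is $C^1$ in $(t,x)$ and satisfies
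\begin{equation}\label{jacobian}
\xi_x(t,x)=\exp\int_0^tu_x\big(\tau,\xi(\tau,x)\big)\,d\tau>0.
\end{equation}
Put $v=u\circ\xi$. Changing variables in the mean and in \eqref{kernel} we
find $\mu(u)=M$ and $(Bf)\circ\xi=G\big(\xi,(f\circ\xi)\xi_x\big)$. The
chain rule now gives
\begin{equation}\label{chain}
\dot v-F(\xi,v)=\big(u_t+uu_x+3\mu(u)Bu\big)\circ\xi.
\end{equation}

\begin{lemma}\label{poly}
For every $r\geq1$ the map $F:E^r\to H^r$ is a continuous polynomial, hence
smooth, and
\begin{equation}\label{tame}
\|F(\xi,v)\|_{H^r}\lesssim N_1^4\,N_r.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to examine the value of $F$ at $x=0$ and its derivative in
$H^{r-1}$. The integrands defining $M$ and $G(\xi,v\xi_x)(0)$ are products
of $\xi_x\in L^2$ with one, respectively two, factors whose supremum is
$O(N_1)$. These numbers are thus continuous polynomials on $E^1$ of size
$O(N_1^2)$ and $O(N_1^3)$, and $F(\xi,v)(0)$ is one of size $O(N_1^5)$.
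Next, by \eqref{Gx},
\begin{equation}\label{Fx}
\partial_xF(\xi,v)=3M\,v\xi_x-3M^2\xi_x.
\end{equation}
By \eqref{product} the product $(v,\xi_x)\mapsto v\xi_x$ is a bounded
bilinear map from $H^r\times H^{r-1}$ to $H^{r-1}$, and
$\|v\xi_x\|_{H^{r-1}}\lesssim N_1N_r$. Both assertions follow.
\end{proof}

In order to recover $u$ we need a second lemma. For $s>3/2$ let $\Diff^s$
be the open subset of $e+H^s$ on which $\xi_x>0$. The statement is known,
see \cite{EK,IKT}, and we prove it by the usual induction on the order.

\begin{lemma}\label{comp}
Let $s>3/2$ and $0\leq r\leq s$. The map $(\xi,v)\mapsto v\circ\xi^{-1}$ is
continuous from $\Diff^s\times H^r$ to $H^r$.
\end{lemma}

\begin{proof}
We first check, by Gelfand's argument for Wiener's lemma, that
$\xi\mapsto1/\xi_x$ is continuous from $\Diff^s$ to $H^{s-1}$. If $\chi$ is
a character of the complexified algebra $H^{s-1}$ and
$z=\chi(\exp 2\pi ix)$, then $|z|^n\lesssim\langle n\rangle^{s-1}$ for all
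$n\in\Z$, so $|z|=1$. Hence $\chi$ is evaluation at a point on trigonometric
polynomials and, by density, on all of $H^{s-1}$. Thus $\chi(\xi_x)\neq0$
and Gelfand's criterion applies.

Suppose that $r\leq1$. The identities
$$
\|v\circ\xi^{-1}\|_{L^2}^2=\int_0^1v^2\xi_x\,dx,\qquad
\|(v\circ\xi^{-1})_x\|_{L^2}^2=\int_0^1\frac{v_x^2}{\xi_x}\,dx
$$
and interpolation show that the operators $v\mapsto v\circ\xi^{-1}$ are
bounded on $H^r$, locally uniformly in $\xi$. By density it is then enough
to prove continuity in $\xi$ for a fixed smooth $v$. This holds even in the
$C^1$ norm, since $\xi^{-1}$ depends continuously on $\xi$ in the uniform
norm and
\begin{equation}\label{derivative}
(v\circ\xi^{-1})_x=(v_x/\xi_x)\circ\xi^{-1}.
\end{equation}

Now let $1<r\leq s$. Multiplication by $f\in H^{s-1}$ has norm
$O(\|f\|_{H^{s-1}})$ on $L^2$ and on $H^{s-1}$, hence on $H^{r-1}$. So
$(\xi,v)\mapsto v_x/\xi_x$ is continuous into $H^{r-1}$, and
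\eqref{derivative} reduces the assertion for $r$ to that for $r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{poly} and Picard's theorem, \eqref{ode} has a maximal solution
$(\xi,v)$ in the open set $\Diff^s\times H^s\subset E^s$. Let $I$ be its
interval of existence and put $u=v\circ\xi^{-1}$. Lemma \ref{comp} gives
$u\in C(I,H^s)$. Both $\xi$ and $v$ are $C^1$ in $(t,x)$, and so is $u$ by
the inverse function theorem. Since $\xi$ is the flow of $u$, it follows
from \eqref{chain} that $u$ solves \eqref{muDP}. The map
$u\mapsto uu_x+3\mu(u)Bu$ is continuous from $H^s$ to $H^{s-1}$, and
therefore $u\in C^1(I,H^{s-1})$.

(1) Any other solution $\tilde u$ of this class is $C^1$ in $(t,x)$. If
$\tilde\xi$ is its flow, then $(\tilde\xi,\tilde u\circ\tilde\xi)$ is a
continuous curve in $E^1$ which, by \eqref{chain}, satisfies \eqref{ode} at
each $x$. The right side of \eqref{ode} is continuous in $H^1\times H^1$
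along this curve, so integration in $t$ shows that the curve solves
\eqref{ode} in $E^1$. By Lemma \ref{poly} with $r=1$ and Picard's theorem it
coincides with $(\xi,v)$. Hence $\tilde u=u$.

(2) The flow of \eqref{ode} on $\Diff^s\times H^s$ is continuous and has an
open domain. With Lemma \ref{comp} this shows that $u(t)\in H^s$ is defined
and jointly continuous in time and data on $J\times U$, for some
neighborhood $U$ of $u_0$. As $J$ is compact, the solution map is continuous
into $C(J,H^s)$ and then, by the equation, into $C^1(J,H^{s-1})$.

(3) Suppose that $T=T_+$ is finite and $\|u(t)\|_{C^1}\leq K$ on $[0,T)$.
On this interval \eqref{jacobian} gives
$$
|\log\xi_x|\leq KT,\qquad |\xi-e|\leq KT,\qquad
|v|\leq K,\qquad |v_x|\leq K\xi_x.
$$
Thus $N_1$ is bounded, and \eqref{tame} yields
$\|\dot\xi\|_{H^s}+\|\dot v\|_{H^s}\leq CN_s$. By Gronwall's inequality
$N_s$ is bounded, and so are $\dot\xi$ and $\dot v$ in $H^s$. Consequently
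$(\xi,v)$ converges in $E^s$ as $t\to T$. The limit lies in
$\Diff^s\times H^s$ by the bound on $\log\xi_x$, so the solution of
\eqref{ode} continues past $T$, a contradiction. The argument for $T_-$ is
the same.
\end{proof}

\subsection{Local wellposedness for any $\lambda$}\label{anylambda}

The nonlocal form of \eqref{family} is
\begin{equation}\label{weak}
u_t+\tfrac12(u^2)_x+B\Big(\lambda\mu(u)u+\frac{3-\lambda}{2}u_x^2\Big)=0.
\end{equation}
The next result is \cite[Theorem 5.5]{LMT}, whose proof is omitted there.
Here we also use the standard product estimate (see e.g. \cite{KP} or
\cite[Section 2]{FLQ})
\begin{equation}\label{moser}
\|fh\|_{H^r}\lesssim\|f\|_\infty\|h\|_{H^r}+\|f\|_{H^r}\|h\|_\infty,
\qquad r>0.
\end{equation}

\begin{theorem}
For every $\lambda\in\R$, Theorem \ref{main} holds for equation \eqref{weak}.
\end{theorem}

\begin{proof}
The analogue of \eqref{chain} holds with
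$$
F=-G(\xi,\rho),\qquad
\rho=\lambda Mv\xi_x+\frac{3-\lambda}{2}\,\frac{v_x^2}{\xi_x}.
$$
Products and inversion are smooth in the algebras $H^{s-1}$ and $C^0$. By
\eqref{Gx}, $F$ is therefore smooth from $\Diff^s\times H^s$ to $H^s$, and
also from the subset $\xi_x>0$ of $(e+C^1)\times C^1$ to $C^1$. Existence,
(1) and (2) follow as before, with $C^1$ in place of $H^1$ in (1).

For (3) let $w=v_x/\xi_x=u_x\circ\xi$. From \eqref{Gx} we get
\begin{equation}\label{riccati}
\dot\xi_x=w\xi_x,\qquad
\dot w=\frac{1-\lambda}{2}w^2+\lambda Mv-\mu(\rho).
\end{equation}
If $\|u\|_{C^1}$ is bounded on a finite interval $[0,T_+)$, then $v$, $w$,
$\log\xi_x$, $M$, $\rho$ and $F$ are uniformly bounded there. Put
$Y=1+\|\xi_x\|_{H^{s-1}}+\|w\|_{H^{s-1}}$. By \eqref{moser} and $v_x=w\xi_x$
we have $\|v\|_{H^s}\lesssim Y$, and both right sides in \eqref{riccati} are
$O(Y)$ in $H^{s-1}$. Gronwall's inequality bounds $Y$, so $\xi_x$, $w$ and
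$v_x=w\xi_x$ converge in $H^{s-1}$ as $t\to T_+$. The numbers $\xi(t,0)$ and
$v(t,0)$ have bounded derivatives and converge too. Hence $(\xi,v)$ has a
limit in $\Diff^s\times H^s$, contradicting maximality.
\end{proof}

\section{Peakons}\label{peakons}

The multi-peakons and shock-peakons of \cite[Theorems 6.2 and 6.3]{LMT} are
verified there in two appendices, by means of convolution and product
identities for the Green's function. These identities are not needed if one
first applies $\Lambda_\mu^2$ to the equation, for then only jumps remain.
Computing with jumps and averages is a known technique for peakon equations,
see Lundmark and Szmigielski \cite[Appendix A]{LS}. Shock-peakons themselves
go back to Lundmark \cite{Lu}.

\subsection{Green's function}

Let $g$ be the periodic function equal to $\frac12x(x-1)+\frac{13}{12}$ on
$[0,1)$, with the convention $g'(0)=0$. Then $\mu(g)=1$ and $g''=1-\delta$,
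so that $\Lambda_\mu^2g=\delta$. We consider
\begin{equation}\label{ansatz}
u=\sum_{i=1}^N\big(p_i\,g(x-q^i)+s_i\,g'(x-q^i)\big),
\end{equation}
where $q^i,p_i,s_i$ are $C^1$ functions on an open time interval. Away from
the points $q^i$ we have $u_{xx}=\sum_jp_j=\mu(u)$.

For a piecewise smooth $f$ let $[f]$ denote the right limit minus the left
limit at a given point, and $\{f\}$ the average of the two limits. Thus
\begin{equation}\label{jumprule}
[fh]=[f]\{h\}+\{f\}[h].
\end{equation}
The averages of $u$ and $u_x$ at $q^i$ are
$$
a_i=u(q^i),\qquad b_i=\sum_{j=1}^N\big(p_j\,g'(q^i-q^j)+s_j\big).
$$

\subsection{Multi-peakons and shock-peakons}

\begin{theorem}
Assume that all $s_i$ vanish identically, or that $\lambda=3$, in which case
the term $u_x^2$ is absent from \eqref{weak}. If
\begin{equation}\label{system}
\dot q^i=a_i,\qquad
\dot p_i=(\lambda-1)\big(s_i\mu(u)-p_ib_i\big),\qquad
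\dot s_i=-s_ib_i,
\end{equation}
then \eqref{ansatz} is a distributional solution of \eqref{weak}. The
converse holds provided that at each time the $q^i$ are distinct and no pair
$(p_i,s_i)$ is zero.\footnote{These provisos are implicit in \cite{LMT},
where the proofs end by comparing coefficients of linearly independent
functions. A term of zero amplitude clearly does not determine its position.}
\end{theorem}

\begin{proof}
The left side $R$ of \eqref{weak} is a continuous function of $t$ with values
in the distributions on $S^1$, where $\Lambda_\mu^2$ is invertible. Put
$f=\frac12u^2$ and $h=\lambda\mu(u)u+\frac{3-\lambda}{2}u_x^2$, and write
$\delta_i=\delta(x-q^i)$. Then
$$
\Lambda_\mu^2R=\partial_t\sum_i(p_i\delta_i+s_i\delta_i')-f_{xxx}+h_x.
$$
Away from the $q^i$ both $f_{xxx}$ and $h_x$ equal $3\mu(u)u_x$, so they
cancel. If the positions are distinct, what remains of $h_x-f_{xxx}$ at
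$q^i$ is
$$
\big([h]-[f_{xx}]\big)\delta_i-[f_x]\delta_i'-[f]\delta_i''.
$$
Since $[u]=-s_i$, $[u_x]=-p_i$ and $[u_{xx}]=0$, rule \eqref{jumprule} gives
\begin{align*}
[f]&=-s_ia_i, & [f_{xx}]&=-2p_ib_i-s_i\mu(u),\\
[f_x]&=-p_ia_i-s_ib_i, & [h]&=-\lambda s_i\mu(u)-(3-\lambda)p_ib_i.
\end{align*}
If several positions coincide, the jumps are the sums of these expressions
over the corresponding indices. In either case
\begin{align*}
\Lambda_\mu^2R=\sum_i\Big(
&\big(\dot p_i+(\lambda-1)(p_ib_i-s_i\mu(u))\big)\delta_i\\
&+\big(\dot s_i+s_ib_i+p_i(a_i-\dot q^i)\big)\delta_i'
+s_i(a_i-\dot q^i)\delta_i''\Big),
\end{align*}
and so \eqref{system} implies $R=0$.

Conversely, if $R=0$ and the positions are distinct, every coefficient
vanishes. The third gives $\dot q^i=a_i$ on the closure of the set of times
where $s_i\neq0$. Outside this closure $s_i=\dot s_i=0$ and $p_i\neq0$, so
the second gives the same conclusion. The other two equations in
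\eqref{system} follow.
\end{proof}

\end{document}
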